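\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\dc}{dd^c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\uu}{\underline{u}}
\newcommand{\KE}{\omega_{\mathrm{KE}}}

\begin{document}
\title{Non-uniqueness of Complete Chern-Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

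\begin{abstract}
We show that a complete solution of the Chern-Ricci flow is not determined by its initial metric, even if this metric is homogeneous and arbitrarily close to the complex hyperbolic one. In each dimension $n\geq2$ we construct complete immortal solutions, parametrized by a function of time, which all start from the same such metric. We then find the exact rate of semi-concavity in time that restores uniqueness among flows whose volume form decays at most exponentially. We also construct a complete flow with bounded Chern-Ricci curvature which leaves a stationary metric and returns to it in finite time.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A smooth family of Hermitian forms on a complex manifold $X$ of dimension $n$ is a \emph{Chern-Ricci flow} if
\begin{equation}\label{crf}\tag{CRF}
\partial_t\omega_t=-\Ric(\omega_t),
\end{equation}
where locally $\Ric(\omega)=-\dc\log\omega^n$. This extension of the K\"ahler-Ricci flow is due to Gill \cite{Gil11} and Tosatti-Weinkove \cite{TW15}. On a compact manifold the initial metric determines the solution. Dang \cite{Dan22}, building on work of Guedj-Lu-Zeriahi \cite{GLZ20,GLZ21}, proved existence and uniqueness for very degenerate data, in a class of potentials that are semi-concave in time. On noncompact manifolds, solutions were constructed by Lee-Tam \cite{LT20} and Huang-Lee-Tam \cite{HLT19}.

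A parabolic equation on a noncompact space usually needs a condition at infinity. The \emph{strong uniqueness problem} asks whether completeness of the evolving metrics is such a condition. For the Ricci flow, uniqueness was obtained by Chen-Zhu \cite{CZ06} when the curvature is bounded, and by Lee \cite{Lee25} when it is $O(1/t)$. With no curvature assumption on the solution, it was proved by Chen \cite{Che09} for flows starting from Euclidean $3$-space and by Topping \cite{Top15} on all surfaces. The general statement is recorded as a conjecture in \cite{TY23}.

Huang-Peng \cite{HP26} recently took up this problem for \eqref{crf}. They prove strong uniqueness theorems in which a complete initial or reference metric is assumed, among other things, to be K\"ahler outside a compact set. They also report a Riemannian strong uniqueness theorem for initial metrics with Ricci curvature bounded below and positive injectivity radius. This leaves the case where the torsion reaches infinity, for instance that of homogeneous Hermitian metrics. We settle it here: strong uniqueness fails, however small the torsion is.

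\subsection*{Dirichlet data at infinity}
All flows in this paper are smooth up to the initial time. A flow is \emph{complete} if each $\omega_t$ is complete. Let $\KE$ be the complex hyperbolic metric of the ball $\mathbb B^n$, $n\geq2$, and let $x$ be a Busemann function normalized by $\dc x=\KE$. Given $\e>0$, we consider three complete Hermitian manifolds:
\begin{enumerate}
\item[(I)] $X=\mathbb B^n$ and $\omega_0=\KE+\e\,dx\wedge d^cx$;
\item[(II)] $X=\Gamma\backslash\mathbb B^n$ and $\omega_0=\KE+\e(1+x^2)^{-1}dx\wedge d^cx$, where $\Gamma$ is a lattice in the Heisenberg group preserving $x$;
\item[(III)] $X=\mathbb H\times\CC$ and $\omega_0=\dc x+\e\,dx\wedge d^cx$, where $\mathbb H$ is the upper half-plane and now $x(z,w)=2\re w-2\log\im z$.
\end{enumerate}
The metric (I) is homogeneous and tends to $\KE$ uniformly, with all covariant derivatives, as $\e\to0$. The metric (II) is moreover asymptotically K\"ahler-Einstein, in place of being homogeneous. The metric (III) is homogeneous and pluriclosed. Up to constants it is the lift of Vaisman's metric on non-K\"ahler properly elliptic surfaces; see \cite{TW13}. In each case $X$ carries an explicit volume form $dV$ with vanishing Ricci form (Section~\ref{sect: models}).

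\begin{bigthm}\label{thmA}
Let $(X,\omega_0)$ be as in {\rm(I)}, {\rm(II)} or {\rm(III)}. Let $\beta:(0,\infty)\to\R$ be any smooth non-increasing function with $\beta(0^+)=+\infty$. Then there is a complete Chern-Ricci flow $(\omega_t)_{t\geq0}$ starting from $\omega_0$ such that
\[
\lim_{x\to+\infty}\Big(x+\int_0^t\log\frac{\omega_s^n}{dV}\,ds\Big)=\beta(t)\qquad\text{for all }t>0.
\]
In particular, distinct functions $\beta$ give distinct complete flows with the same initial metric.
\end{bigthm}

We next ask what singles out the expected solution. Let $R(\omega)=\tr_\omega\Ric(\omega)$ denote the Chern scalar curvature. The potential of a flow satisfies $\ddot\f_t=-R(\omega_t)$, so the semi-concavity used in \cite{Dan22} is a lower bound for $R$. We prove the following noncompact counterpart of the uniqueness statement in \cite{Dan22}.

\begin{bigthm}\label{thmB}
Let $(X,\omega_0)$ be a Hermitian manifold with a smooth exhaustion function $r\geq1$ such that $dr\wedge d^cr\leq C\omega_0$ and $-C\omega_0\leq\dc r\leq C\omega_0$. Let $\hat\omega_t$ and $\omega_t$, $t\in[0,T]$, be Chern-Ricci flows starting from $\omega_0$. Assume that $\hat\omega_t$ has uniformly bounded Chern-Ricci curvature, and that
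\begin{itemize}
\item[(a)] $R(\omega_t)\geq-\kappa(t)$ for a continuous function $\kappa\geq0$ on $(0,T]$;
\item[(b)] $\omega_T^n\geq e^{-Cr}\omega_0^n$ for some $C>0$.
\end{itemize}
If $\int_0^Tt\,\kappa(t)\,dt<\infty$, then $\omega_t=\hat\omega_t$ for all $t\in[0,T]$.
\end{bigthm}

In case (I) the theorem applies with the homogeneous flow $\hat\omega_t=\omega_0+(n+1)t\,\KE$. The integral condition is then also necessary.

\begin{bigthm}\label{thmC}
Let $(X,\omega_0)$ be as in {\rm(I)}, and let $\kappa(t)\geq4n/t$ be continuous and non-increasing on $(0,\infty)$. Fix $T>0$. Then $\hat\omega_t$ is the only complete Chern-Ricci flow on $[0,T]$ which starts from $\omega_0$ and satisfies {\rm(a)} and {\rm(b)} if and only if
\[
\int_0^Tt\,\kappa(t)\,dt<\infty .
\]
\end{bigthm}

Thus the rate $\ddot\f_t\leq C/t^2$, which appears in the compact theory \cite{GLZ20,Dan22}, just fails to give uniqueness here. It also follows that Chen's bound $R\geq-C/t$ for complete Ricci flows \cite{Che09} has no analogue for \eqref{crf}. We do not know whether completeness can replace (b) in Theorem~\ref{thmB}.

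Without the function $r$, even bounded Chern-Ricci curvature does not give uniqueness, in either direction of time. This should be compared with Kotschwar's backward uniqueness theorem for Ricci flows with bounded curvature tensor \cite{Kot10}.

\begin{bigthm}\label{thmD}
For each $n\geq2$ there is a complete Hermitian manifold $(X,\omega_*)$ of dimension $n$, with $\Ric(\omega_*)=0$, which has the following property. For each $\delta>0$ there is a non-constant complete Chern-Ricci flow $(\omega_t)_{t\in\R}$ such that $\omega_t=\omega_*$ for $|t|\geq1$, and
\[
e^{-\delta}\omega_*\leq\omega_t\leq e^{\delta}\omega_*,\qquad|\Ric(\omega_t)|_{\omega_t}\leq\delta\qquad\text{for all }t.
\]
\end{bigthm}

To prove Theorem~\ref{thmA} we write $\omega_0$ as the sum of $\dc x$ and a non-closed form of rank one. We then solve a Monge-Amp\`ere flow whose potential starts from the unbounded function $x$ and takes the finite value $\beta(t)$ at $x=+\infty$. The idea we take from \cite{GLZ20,Dan22} is that semi-concavity in time holds with constants that do not see how degenerate the equation is. It turns zero order barriers into two-sided bounds for the volume form, valid up to infinity. From these bounds we deduce that the rank one form survives and keeps the metric complete.

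Other ingredients also have precedents. For logarithmic diffusion, non-uniqueness caused by data at infinity is classical \cite{DdP95}, but the additional solutions are incomplete. We use a subsolution as boundary data, as in \cite{Gua98}, and the two-point gradient estimate of Kruzhkov \cite{Kru67}, localized as in \cite{IL90}. Theorem~\ref{thmD} combines the link between stochastic incompleteness and non-uniqueness for fast diffusion \cite{GIM20} with Tychonoff's method \cite{Tyc35} of solving in the space variable in a Gevrey class. See \cite{LR20} for a nonlinear version of that method.

\subsection*{Organization of paper}
Section~\ref{sect: prelim} reduces Theorem~\ref{thmA} to a scalar equation in one space variable. Section~\ref{sect: estimates} contains the estimates for approximate solutions, and Section~\ref{sect: existence} completes the proof. Theorems~\ref{thmB} and~\ref{thmC} are proved in Section~\ref{sect: unique}, and Theorem~\ref{thmD} in Section~\ref{sect: compact}.

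\section{Preliminaries}\label{sect: prelim}

We use $d^c=\frac i2(\bar\partial-\partial)$. Thus $\dc=i\partial\bar\partial$, and $dx\wedge d^cx=i\partial x\wedge\bar\partial x$ for a real function $x$. Dots denote derivatives in $t$. Along \eqref{crf} one has $\partial_t\log\omega_t^n=-R(\omega_t)$.

\subsection{The model spaces}\label{sect: models}
Set $m=n-1$ and $\sigma=dx\wedge d^cx$. In each of our cases there are a semi-positive form $\eta$ of rank $m$ and constants $\mu\in\{0,1\}$, $\nu>0$ such that
\begin{itemize}
\item $\dc x=\eta+\mu\sigma$, and $\eta+\sigma$ is a complete Hermitian metric;
\item the volume form $dV:=e^{-\nu x}(\eta+\sigma)^n$ has vanishing Ricci form.
\end{itemize}

\subsubsection{The ball}
We identify $\mathbb B^n$ with $\{(z,w)\in\CC^m\times\CC:2\re w>|z|^2\}$ and take
\[
x=-\log(2\re w-|z|^2),\qquad\eta=e^x\dc|z|^2,\qquad\mu=1,\qquad\nu=n+1.
\]
Then $\dc x=\eta+\sigma=\KE$ and $dV=n(\dc|z|^2)^m\wedge i\,dw\wedge d\bar w$. The Heisenberg group acts simply transitively on each level set of $x$, and the dilations $(z,w)\mapsto(cz,c^2w)$, $c>0$, shift $x$ by constants. Hence $\eta$ and $\sigma$ are invariant under a transitive group of automorphisms. The objects $x,\eta,\sigma$ descend to $\Gamma\backslash\mathbb B^n$, where $x$ is proper. This covers (I) and (II).

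\subsubsection{The surface $\mathbb H\times\CC$}
In case (III) we take
\[
\eta=\dc x=\frac{i\,dz\wedge d\bar z}{2(\im z)^2},\qquad\mu=0,\qquad\nu=1.
\]
Then $dV=e^{-2\re w}\,i\,dz\wedge d\bar z\wedge i\,dw\wedge d\bar w$. The maps $(z,w)\mapsto(cz+c',w+c'')$, with $c>0$, $c'\in\R$, $c''\in\CC$, act transitively and shift $x$ by constants. So $\eta+\sigma$ is homogeneous, hence complete. Finally $\dc\sigma=-\eta^2=0$.

\subsection{Assumptions and notations}\label{sect: notation}
We let $\tau(x)=\e$ in cases (I) and (III), and $\tau(x)=\e(1+x^2)^{-1}$ in case (II). We fix $a>0$ and treat the initial metric $a\,\dc x+\tau\sigma$; Theorem~\ref{thmA} is the case $a=1$. Put
\[
\alpha(t)=a+\nu t,\qquad b_0=\inf_{\R}(\mu a+\tau)>0,\qquad x_+=\max(x,0).
\]
Primes denote derivatives in $x$. To a function $u$ of $x$ we attach
\[
A=u',\qquad B=u''+\mu u'+\tau,\qquad\omega_u=\tau\sigma+\dc u=A\eta+B\sigma .
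\]
We call $u$ \emph{admissible} if $A>0$ and $B>0$. Then $\omega_u$ is a Hermitian metric and
\[
\omega_u^n=e^{F[u]}dV,\qquad F[u]:=m\log A+\log B+\nu x .
\]

\begin{lemma}\label{lem: reduction}
Let $u(x,t)$ be a smooth admissible solution of
\begin{equation}\label{maf}\tag{MAF}
\dot u=F[u].
\end{equation}
Then $\omega_t=\omega_{u(\cdot,t)}$ solves \eqref{crf}, and $R(\omega_t)=-\ddot u$. If $\int\sqrt{B(x,t)}\,dx$ diverges both at $-\infty$ and at $+\infty$, then $\omega_t$ is complete.
\end{lemma}

\begin{proof}
We have $\partial_t\omega_t=\dc F[u]=-\Ric(\omega_t)$ and $\partial_t\log\omega_t^n=\ddot u$. Since $\omega_t\geq B\sigma$, the divergence assumption forces $x$ to be bounded on any curve of finite length. Where $x$ is bounded, $\omega_t$ is uniformly equivalent to the complete metric $\eta+\sigma$.
\end{proof}

\subsection{Recap on the scalar equation}
The density $h=A^mB$ controls $A$ through the ordinary differential equation
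\begin{equation}\label{eq: ode}
A'=hA^{-m}-\mu A-\tau .
\end{equation}

\begin{lemma}\label{lem: ode}
Let $u$ be admissible on an interval $I$.
\begin{enumerate}
\item If $[y,y+1]\subset I$, then $A(y)\leq e\,\big(u(y+1)-u(y)+\e\big)$.
\item If $h\geq h_0>0$ on $[y-1,y]\subset I$, then $A(y)\geq\delta:=\min\big\{\frac12,\big(\frac{h_0}{2+\e}\big)^{1/m}\big\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A'\geq-A-\e$, we have $A+\e\geq A(y)/e$ on $[y,y+1]$. Integration gives (1). By \eqref{eq: ode}, $A'\geq1$ at each point of $[y-1,y]$ where $A\leq\delta$. If $A(y)<\delta$, then $A$ would therefore vanish somewhere in $[y-\delta,y]$. This proves (2).
\end{proof}

At an admissible function, the linearization of $F$ is the elliptic operator
\[
Lv=\frac{v''+\mu v'}{B}+\frac{m\,v'}{A}.
\]
We use three standard facts about the equation $\dot u=F[u]-g(x,t)$ on a rectangle, with $g$ smooth; see \cite{Lie96}.
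\begin{enumerate}
\item[(P1)] An admissible subsolution lies below an admissible supersolution if it does so on the parabolic boundary.
\item[(P2)] Bounds for $|u|$, $A^{\pm1}$ and $B^{\pm1}$ give interior bounds for all derivatives of $u$. These hold up to the initial time, in terms of the derivatives of the initial data. They hold on the closed rectangle when the Dirichlet data are also smooth and compatible to all orders at the corners.
\item[(P3)] For such data, with admissible initial value, a smooth admissible solution exists for a short time. It continues as long as $A$ and $B$ stay in a compact subset of $(0,\infty)$.
\end{enumerate}
Let us recall why (P2) holds. The bounds control $\dot u$ and $u''$, so $A$ is H\"older continuous by interpolation. The function $\dot u$ solves the uniformly parabolic equation $(\partial_t-L)\dot u=-\dot g$, so it is H\"older continuous by the Krylov-Safonov estimate. Hence so is $B=e^{\dot u+g-\nu x}A^{-m}$, and Schauder theory applies.

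\section{A priori estimates}\label{sect: estimates}

We fix $\beta$ as in Theorem~\ref{thmA} and set $\beta_j(t)=\beta(t+1/j)$ for integers $j\geq1$. Unless otherwise stated, constants do not depend on $j$.

\subsection{Barriers}
Fix $K\geq\max\{2/b_0,\,2n/(\nu a)\}$ and set $k(t)=K\alpha(t)^2$. Given a function $\gamma(t)$, we define
\[
\overline u=\alpha x+\gamma,\qquad
\uu_j=-k\log\big(e^{-(\alpha x-\gamma)/k}+e^{-\beta_j/k}\big).
\]
The second function is a regularized minimum:
\begin{equation}\label{eq: softmin}
-k\log2\leq\uu_j-\min(\alpha x-\gamma,\beta_j)\leq0 .
\end{equation}

\begin{proposition}\label{prop: barrier}
There is a smooth convex increasing function $\gamma$ on $[0,\infty)$, with $\gamma(0)=0$, such that on $\R\times[0,\infty)$ each $\uu_j$ is an admissible subsolution of \eqref{maf}, and $\overline u$ is an admissible supersolution.
\end{proposition}

\begin{proof}
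The function $\overline u$ is admissible. It is a supersolution as soon as
\begin{equation}\label{eq: gamma1}
\dot\gamma\geq m\log\alpha+\log(\mu\alpha+\e).
\end{equation}
Let $\gamma\geq0$, and define $p=p(x,t)\in(0,1)$ by
\begin{equation}\label{eq: p}
\alpha x=\gamma+\beta_j+k\log\frac{1-p}{p}.
\end{equation}
Then $\uu_j'=p\alpha\geq pa$ and $\uu_j''=-p(1-p)/K$. Therefore
\[
\uu_j''+\mu\uu_j'+\tau\geq p\,(\mu a+\tau-1/K)\geq p\,b_0/2 .
\]
Thus $\uu_j$ is admissible and $F[\uu_j]\geq n\log p+\nu x-C_1$, with $C_1=-\log(a^mb_0/2)$. Since $\dot\beta_j\leq0\leq\dot k$, we also have
\[
\partial_t\uu_j=p(\nu x-\dot\gamma)+(1-p)\dot\beta_j+\dot k\,\big(p\log p+(1-p)\log(1-p)\big)\leq p(\nu x-\dot\gamma).
\]
We subtract, and eliminate $x$ using \eqref{eq: p} and $\gamma+\beta_j\geq\beta(t+1)$. This gives
\[
\partial_t\uu_j-F[\uu_j]\leq G(p,t)-p\dot\gamma,
\]
where
\[
G(p,t)=C_1+\frac\nu a|\beta(t+1)|-n\log p-\nu K\alpha(t)(1-p)\log\frac{1-p}{p}.
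\]
The function $G$ depends neither on $j$ nor on $\gamma$, and it extends continuously to $p=1$. As $\nu K\alpha\geq2n$, it tends to $-\infty$ when $p\to0$, locally uniformly in $t\geq0$. Hence $\sup_pG(p,t)/p$ is locally bounded above on $[0,\infty)$. It suffices to take for $\dot\gamma$ a smooth positive increasing function which dominates this supremum and satisfies \eqref{eq: gamma1}.
\end{proof}

\subsection{The approximating flows}
Let $Q_j=[-j,j]\times[0,j]$. Choose a smooth function $0\leq\chi_j\leq1$ on $Q_j$ which equals $1$ near the corners $(\pm j,0)$ and is supported in $\{|x|>j-1,\ t<1/j\}$. Set
\[
g_j=\chi_j\,\big(F[\uu_j]-\partial_t\uu_j\big)\geq0 .
\]

\begin{proposition}\label{prop: approx}
There is a smooth admissible solution of $\dot u_j=F[u_j]-g_j$ on $Q_j$ which equals $\uu_j$ on the parabolic boundary. It satisfies
\begin{equation}\label{eq: c0}
\uu_j\leq u_j\leq\min(\overline u,\beta_j).
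\end{equation}
\end{proposition}

\begin{proof}
Near the corners $\uu_j$ itself solves the equation, so the data are compatible to all orders. Thus $u_j$ exists for a short time. The functions $\uu_j\leq\overline u$ are still a subsolution and a supersolution, so $\uu_j\leq u_j\leq\overline u$ by (P1). Moreover $u_j$ increases in $x$, whence $u_j\leq\uu_j(j,t)\leq\beta_j(t)$.

By (P3) it remains to bound $A^{\pm1}$ and $B^{\pm1}$, with constants that may now depend on $j$. The function $\dot u_j$ is prescribed on the parabolic boundary, and $(\partial_t-L)\dot u_j=-\dot g_j$. So $\dot u_j$ is bounded, and $h=e^{\dot u_j+g_j-\nu x}$ lies between positive constants.

At $x=-j$ the function $A$ is bounded above by Lemma~\ref{lem: ode}(1). It is bounded below there by $\uu_j'>0$, since $u_j\geq\uu_j$ with equality at $x=-j$. By \eqref{eq: ode}, $A'>0$ where $A$ is small enough, and $A'<0$ where $A$ is large enough. Hence $A$ lies between positive constants on all of $[-j,j]$, and so does $B=hA^{-m}$.
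\end{proof}

We write $A_j$, $B_j$, $h_j$ for the quantities attached to $u_j$.

\subsection{Semi-concavity in time}

\begin{proposition}\label{prop: concave}
Let $0<t_0<T$ and $N>\max\{0,\sup_{[t_0,T]}\ddot\beta\}$. For $j$ large,
\[
\ddot u_j\leq N+\frac{n}{t-t_0}\qquad\text{on }[-j,j]\times(t_0,T].
\]
\end{proposition}

\begin{proof}
For $j$ large, $g_j=0$ when $t\geq t_0$. Differentiating \eqref{maf} gives $\ddot u_j=m\dot A_j/A_j+\dot B_j/B_j$. A second differentiation and the Cauchy-Schwarz inequality give
\[
(\partial_t-L)\ddot u_j=-m\Big(\frac{\dot A_j}{A_j}\Big)^2-\Big(\frac{\dot B_j}{B_j}\Big)^2\leq-\frac{\ddot u_j^2}{n}.
\]
The explicit formula for $\uu_j$ shows that $\uu_j(j,\cdot)-\beta_j$ and $\uu_j(-j,\cdot)+j\alpha+\gamma$ tend to $0$ in $\mathcal C^2([t_0,T])$. Recall that $\alpha$ is affine and $\gamma$ is convex. It follows that $\ddot u_j\leq N$ on $\{\pm j\}\times[t_0,T]$ for $j$ large.

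The function $Y=\ddot u_j-N-n/(t-t_0)$ is thus negative on the lateral boundary and near $t=t_0$. At a positive maximum we would have
\[
0\leq(\partial_t-L)Y\leq-\frac{\ddot u_j^2}{n}+\frac{n}{(t-t_0)^2}<0 .
\]
Hence $Y\leq0$.
\end{proof}

\subsection{Bounding the volume form}

\begin{proposition}\label{prop: volume}
Let $J\subset(0,\infty)$ be a compact interval. There is $C>0$ such that for $j$ large, $t\in J$ and $|x|\leq j-1$,
\begin{gather}
C^{-1}e^{-\nu x_+}\leq h_j\leq Ce^{-\nu x_+},\label{eq: h}\\
C^{-1}e^{-\nu x_+/m}\leq A_j\leq C,\qquad C^{-1}e^{-\nu x_+}\leq B_j\leq C.\label{eq: AB}
\end{gather}
\end{proposition}

\begin{proof}
Choose $d>0$ with $J'=J+[-d,d]\subset(0,\infty)$, and put $v=u_j-\alpha\min(x,0)$. On $[-j,j]\times J'$ we have $|v|\leq C$ by \eqref{eq: softmin} and \eqref{eq: c0}, and $\ddot v\leq C$ by Proposition~\ref{prop: concave}. For $t\in J$, Taylor's formula yields
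\[
\pm d\,\dot v(x,t)\geq v(x,t\pm d)-v(x,t)-Cd^2/2 .
\]
So $\dot v=\log h_j+\nu x_+$ is bounded. This proves \eqref{eq: h}, in fact for $|x|\leq j$. The bounds for $A_j$ now follow from Lemma~\ref{lem: ode}, and those for $B_j$ from $B_j=h_jA_j^{-m}$.
\end{proof}

\subsection{Control near the initial time}
The preceding constants blow up as $t\to0$. On a fixed interval in $x$ we use instead that $u_j$ is close to $ax$.

\begin{proposition}\label{prop: initial}
For each $\Lambda>0$ there are $t_1>0$ and $C>0$ such that $C^{-1}\leq A_j,B_j\leq C$ on $[-\Lambda,\Lambda]\times[0,t_1]$ for all large $j$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Since $\beta(0^+)=+\infty$, the initial values $u_j(\cdot,0)$ tend to $ax$ in $\mathcal C^\infty_{\rm loc}(\R)$. For the same reason, \eqref{eq: c0} shows that $|u_j-ax|$ is as small as we wish on $[-\Lambda-4,\Lambda+4]\times[0,t_1]$, provided $t_1$ is small and $j$ is large. By Lemma~\ref{lem: ode}(1), $u_j''\geq-A_j-\e\geq-C$ for $|x|\leq\Lambda+3$.

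A function $w$ with $|w|\leq\delta$ and $w''\geq-C$ on $[y-s,y+s]$ satisfies $|w'(y)|\leq2\delta/s+Cs/2$. Hence $|A_j-a|$ is also as small as we wish on
\[
D=[-\Lambda-2,\Lambda+2]\times[0,t_1].
\]

\smallskip
\noindent\textbf{Step 2.} We drop the index $j$ and set $c=b_0/8$. We may assume that $g_j=0$, $|A-a|\leq\min(a/2,2c)$ and $|A'(\cdot,0)|\leq c/2$ on $D$. There
\[
\dot A=\frac{A''+\mu A'+\tau'}{B}+\frac{mA'}{A}+\nu,\qquad B=A'+\mu A+\tau .
\]
Thus there is $C_1$, depending only on $n,a,\e$, such that
\begin{equation}\label{eq: good}
|A'|\leq2c\quad\Longrightarrow\quad b_0/2\leq B\leq C_1\ \text{ and }\ |\dot A-A''/B|\leq C_1 .
\end{equation}
Fix $0<d\leq1$ with $c/d>2C_1^2$. Set $\theta=cd/2$ and $\phi(s)=c\big(s-\frac{s^2}{2d}\big)$. On $[0,d]$ we have $0\leq\phi'\leq c$ and $\phi(s)\geq cs/2$, and $\phi(d)=\theta$. By Step 1 we may assume that the oscillation of $A$ on $D$ is at most $\theta$.

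Fix $x_0\in[-\Lambda,\Lambda]$. For $|y-x_0|\leq1$, $|z-y|\leq d$ and $0\leq t\leq t_1$, consider
\[
Z(y,z,t)=A(z,t)-A(y,t)-\phi(|z-y|)-\theta(y-x_0)^2 .
\]
This function is non-positive when $t=0$, when $z=y$, when $|z-y|=d$ and when $|y-x_0|=1$. At a positive maximum we would therefore have
\[
|A'(z)|\leq c,\qquad|A'(y)|\leq c+2\theta\leq2c,\qquad A''(z)\leq-\frac cd,\qquad A''(y)\geq\frac cd-2\theta\geq0 .
\]
By \eqref{eq: good} this gives $0\leq\dot Z\leq-c/(dC_1)+2C_1<0$, a contradiction. So $Z\leq0$.

Take $y=x_0$ and let $z\to x_0$ from both sides. We get $|A'(x_0,t)|\leq c$, and we conclude by \eqref{eq: good}.
\end{proof}

\section{Complete solutions}\label{sect: existence}

Theorem~\ref{thmA} follows from the next two results with $a=1$, since a solution of \eqref{maf} with initial value $ax$ is equal to $ax+\int_0^t\log(\omega_s^n/dV)\,ds$.

\subsection{Existence}

\begin{theorem}\label{thm: existence}
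There is a smooth admissible solution $u$ of \eqref{maf} on $\R\times[0,\infty)$ such that
\begin{enumerate}
\item $u(x,0)=ax$, and $u(x,t)\to\beta(t)$ as $x\to+\infty$ for each $t>0$;
\item $\ddot u(x,t)\leq\max\{0,\sup_{[t/2,t]}\ddot\beta\}+2n/t$;
\item the bounds \eqref{eq: h} and \eqref{eq: AB} hold for $u$ on $\R\times J$, for each compact interval $J\subset(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq: c0} and Propositions~\ref{prop: volume} and~\ref{prop: initial}, the functions $u_j$, $A_j^{\pm1}$ and $B_j^{\pm1}$ are bounded on each compact subset of $\R\times[0,\infty)$, uniformly for large $j$. On such a set $g_j$ eventually vanishes. By (P2), a subsequence converges in $\mathcal C^\infty_{\rm loc}(\R\times[0,\infty))$ to an admissible solution $u$ with $u(\cdot,0)=ax$.

For $t>0$, \eqref{eq: c0} gives
\[
-k\log\big(e^{-(\alpha x-\gamma)/k}+e^{-\beta/k}\big)\leq u\leq\beta,
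\]
which proves (1). Proposition~\ref{prop: concave} with $t_0=t/2$ and $T=t$ gives (2), and Proposition~\ref{prop: volume} gives (3).
\end{proof}

\subsection{Completeness}
This is the step where the torsion matters.

\begin{proposition}\label{prop: complete}
For every $t\geq0$, the metric $\omega_t=\omega_{u(\cdot,t)}$ is complete.
\end{proposition}

\begin{proof}
At $t=0$ we have $B\geq b_0$, and Lemma~\ref{lem: reduction} applies. Fix $t>0$, and let $C$ be the constant in \eqref{eq: h} and \eqref{eq: AB}. For $x\leq0$ we have $B\geq C^{-1}$. For $x\geq0$ we compare $A$ with
\[
E(x)=\big(2Ce^{-\nu x}/\tau(x)\big)^{1/m}.
\]
Where $A\geq E$, \eqref{eq: h} gives $B\leq\tau/2$, that is,
\begin{equation}\label{eq: decrease}
A'+\mu A\leq-\tau/2 .
\end{equation}
Since $E'$ decays exponentially and $\tau$ does not, there is $x_1\geq0$ such that $E'>-\tau/2$ on $[x_1,\infty)$.

Suppose that $A\geq E$ on this whole interval. Then $(e^{\mu x}A)'\leq-e^{\mu x}\tau/2$ there. In all three cases $e^{\mu x}\tau$ is not integrable at $+\infty$, so this contradicts $A>0$. Hence $A(x_2)<E(x_2)$ for some $x_2\geq x_1$. At a first point after $x_2$ where $A=E$, we would have $A'\geq E'>-\tau/2$, contrary to \eqref{eq: decrease}.

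So $A<E$ on $[x_2,\infty)$, and the lower bound in \eqref{eq: h} gives
\[
B=hA^{-m}\geq\frac{\tau}{2C^2}\qquad\text{on }[x_2,\infty).
\]
Since $\int^{+\infty}\sqrt\tau\,dx=\infty$, Lemma~\ref{lem: reduction} shows that $\omega_t$ is complete.
\end{proof}

\begin{remark}
In cases (I) and (III), $\hat\omega_t=(1+\nu t)\dc x+\e\sigma$ is a homogeneous solution starting from $\omega_0$. Taking $a=1+\nu t_0$ above, we obtain complete flows that follow $\hat\omega_t$ until a given time $t_0$ and then leave it. They are smooth at $t_0$, because the equation determines all time derivatives there.
\end{remark}

\section{The threshold for uniqueness}\label{sect: unique}

\subsection{Uniqueness under a semi-concavity bound}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The metrics $\hat\omega_t$ are uniformly equivalent to $\omega_0$, since their Chern-Ricci curvature is bounded. Set $\f_t=\int_0^t\log(\omega_s^n/\hat\omega_s^n)\,ds$. Then
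\[
\omega_t=\hat\omega_t+\dc\f_t,\qquad\dot\f_t=\log\frac{(\hat\omega_t+\dc\f_t)^n}{\hat\omega_t^n},\qquad\f_0=0 .
\]
We show in three steps that $\f=0$.

\smallskip
\noindent\textbf{Step 1.} \emph{The function $\f$ is bounded above.} Fix $r_0\geq1$. On the relatively compact set $U=\{|r-r_0|<1\}$, put
\[
\psi=-2n\log\big(1-(r-r_0)^2\big)\geq0 .
\]
This function tends to $+\infty$ at $\partial U$. The assumptions on $r$ give
\[
\hat\omega_t+(1+t)\dc\psi\leq C_0\,e^{\psi/n}\hat\omega_t,
\]
with $C_0\geq1$ independent of $r_0$. Let $C'>n\log C_0$. At a positive maximum of $\f-(1+t)\psi-C't$ on $U\times[0,T]$, we would have $\psi+C'\leq\dot\f\leq n\log C_0+\psi$, which is absurd. Hence $\f\leq C'T$ on $\{r=r_0\}$, and so on $X$.

\smallskip
\noindent\textbf{Step 2.} \emph{We have $\f\leq0$.} For $M,\Lambda>0$, set
\[
H=\log\big(1+e^{r+Mt-\Lambda}\big),\qquad q=1-e^{-H}\in(0,1).
\]
Then $\dot H=Mq$ and $\dc H=q\,\dc r+q(1-q)\,dr\wedge d^cr$. Hence
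\[
-C_1q\,\hat\omega_t\leq\dc H\leq C_1q\,\hat\omega_t,
\]
with $C_1>0$ independent of $M$ and $\Lambda$. We take $M=4nC_1$.

By Step 1, $\f-H$ is negative outside a compact set, and it is negative at $t=0$. At a positive maximum we would get $Mq\leq\dot\f\leq n\log(1+C_1q)\leq nC_1q$, a contradiction. So $\f\leq H$, and we let $\Lambda\to\infty$.

\smallskip
\noindent\textbf{Step 3.} \emph{We have $\f\geq0$.} By (a), $\ddot\f=R(\hat\omega_t)-R(\omega_t)\leq\kappa(t)+C$. We integrate backwards from $T$ and use (b). For some $C_2>0$ this gives
\[
\dot\f_t\geq-C_2\,r-\int_t^T\kappa(s)\,ds .
\]
Suppose that $\f_{t_0}=0$ for some $t_0\in[0,T)$. A second integration gives, for $t\geq t_0$,
\begin{equation}\label{eq: slope}
\f_t\geq-C_2(t-t_0)\,r-\int_0^Ts\,\kappa(s)\,ds .
\end{equation}
Put $c=1/(2C_1)$ and $t_1=\min\{T,\,t_0+c/(2C_2)\}$. The last integral is finite and $H\geq r-\Lambda$. So \eqref{eq: slope} shows that $\f+cH$ tends to $+\infty$ with $r$, uniformly for $t\in[t_0,t_1]$. This function is also positive at $t=t_0$.

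At a negative minimum we would have $\dc\f\geq-\frac q2\hat\omega_t$, and therefore
\[
-2nq=-cMq\geq\dot\f\geq n\log(1-q/2)\geq-nq .
\]
This is impossible, so $\f\geq-cH$. Letting $\Lambda\to\infty$, we get $\f=0$ on $[t_0,t_1]$. The step $c/(2C_2)$ does not depend on $t_0$. Starting from $t_0=0$, we thus reach $T$ in finitely many steps.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thmC}]
In the ball model, take $r(\zeta)=1-\log(1-|\zeta|^2)$. Then $\dc r=\KE$ and $dr\wedge d^cr\leq\KE$. Moreover $|x|\leq Cr$, because $x$ has bounded gradient and $r$ is comparable to one plus the distance to the origin. The flow $\hat\omega_t$ is complete and has bounded Chern-Ricci curvature. It satisfies (b), and it satisfies (a) because $R(\hat\omega_t)\geq-n/t$. If the integral converges, Theorem~\ref{thmB} shows that it is the only such flow.

Assume now that the integral diverges. Choose a smooth function $\kappa_1$ on $(0,\infty)$ with $0\leq\kappa_1(t)\leq\frac12\kappa(2t)$, such that $\kappa_1(t)\geq\frac14\kappa(2t)$ for $t\leq\frac12$ and $\kappa_1(t)=0$ for $t\geq1$. Put
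\[
\beta(t)=\int_t^\infty(s-t)\,\kappa_1(s)\,ds .
\]
Then $\beta$ is non-increasing, $\ddot\beta=\kappa_1$ and $\beta(0^+)=+\infty$.

Let $\omega_t$ be the flow given by Theorem~\ref{thm: existence} with $a=1$. It is complete by Proposition~\ref{prop: complete}. By Theorem~\ref{thm: existence}(2) and the monotonicity of $\kappa$,
\[
-R(\omega_t)=\ddot u\leq\frac{\kappa(t)}{2}+\frac{2n}{t}\leq\kappa(t).
\]
By \eqref{eq: h}, $\omega_T^n/\omega_0^n$ is comparable to $e^{-\nu x_+}$. This gives (b). It also shows that $\omega_T\neq\hat\omega_T$, since $\hat\omega_T^n/\omega_0^n$ is constant.
\end{proof}

\section{Flows which move only during a finite time}\label{sect: compact}

In this section we prove Theorem~\ref{thmD}. The notation is independent of the previous sections.

\subsection{Setup}
Let $X=\{(z,w)\in\CC\times\CC^{n-1}:|\re z|<1\}$, and put $x=\re z$ and $\ell(x)=2-\log(1-|x|)$. Fix a smooth even function $\lambda$ on $(-1,1)$ such that
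\begin{equation}\label{eq: lambda}
\frac1{200}\leq(1-|x|)^2\,\ell(x)^2\,\lambda(x)\leq\frac1{100}.
\end{equation}
To a function $v(x,t)$ we attach the Hermitian metrics
\[
\omega_t=\tfrac14\lambda e^v\,i\,dz\wedge d\bar z+\lambda^{-1/(n-1)}\dc|w|^2 .
\]
We let $\omega_*$ be the metric given by $v=0$. The integral of $\sqrt\lambda$ diverges at both endpoints, so $\omega_t$ is complete whenever $v$ is bounded. Since $\Ric(\omega_t)=-\frac14v''\,i\,dz\wedge d\bar z$, the flow \eqref{crf} becomes
\begin{equation}\label{eq: logdiff}
\lambda\,\partial_te^v=v''.
\end{equation}
For a solution, $|\Ric(\omega_t)|_{\omega_t}=|\dot v|$. It thus suffices to find a non-zero smooth solution of \eqref{eq: logdiff} which vanishes for $|t|\geq1$ and satisfies $|v|,|\dot v|\leq\delta$.

\subsection{A weighted Gevrey estimate}
Put $g=1-\ell^{-1/3}\in(0,1)$ and $N_k=(k!)^{3/2}(k+1)^{-2}$. Let $\mathcal E$ be the Banach space of functions $v$ on $(-1,1)\times\R$ which are even in $x$, vanish for $|t|\geq1$, have continuous time derivatives of all orders, and satisfy
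\[
\|v\|:=\sup_{k\geq0}\ \sup_{x,t}\ \frac{|\partial_t^kv(x,t)|}{N_k\,e^{kg(x)}}<\infty .
\]
Note that $|v|\leq\|v\|$ and $|\dot v|\leq\|v\|$. We have
\[
\sum_{i=0}^k\binom kiN_iN_{k-i}\leq(k!)^{3/2}\sum_{i=0}^k\frac1{(i+1)^2(k-i+1)^2}\leq CN_k .
\]
By the Leibniz rule, $\|v_1v_2\|\leq C\|v_1\|\,\|v_2\|$. It follows that $v\mapsto e^v-1$ maps $\mathcal E$ to itself and is $2$-Lipschitz on the ball $\{\|v\|\leq\delta\}$ if $\delta$ is small.

\begin{lemma}\label{lem: gevrey}
The operator
\[
Pv(x,t)=\int_0^x(x-y)\,\lambda(y)\,\dot v(y,t)\,dy
\]
maps $\mathcal E$ to itself, with norm at most $1/4$.
\end{lemma}

\begin{proof}
The function $Pv$ is even in $x$, so we take $x\geq0$. On $[0,1)$ the derivative $g'(y)=\frac13\ell(y)^{-4/3}(1-y)^{-1}$ is increasing, because $\ell\geq2$. For $0\leq y\leq x$, set $\theta=g(x)-g(y)$. Then $x-y\leq\theta/g'(y)$, and also $x-y\leq1-y$. Taking the geometric mean of these bounds and using \eqref{eq: lambda}, we find
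\[
\frac{(x-y)\lambda(y)}{g'(y)}\leq\theta^{1/2}(1-y)^{1/2}g'(y)^{-3/2}\lambda(y)\leq\frac{3^{3/2}}{100}\,\theta^{1/2}.
\]
Moreover $N_{k+1}\leq(k+1)^{3/2}N_k$ and $e^{(k+1)g(y)-kg(x)}\leq e^{1-(k+1)\theta}$. Changing variables from $y$ to $\theta$, we obtain
\begin{align*}
\frac{|\partial_t^kPv(x,t)|}{N_k\,e^{kg(x)}}
&\leq\frac{3^{3/2}e}{100}\,\|v\|\,(k+1)^{3/2}\int_0^\infty\theta^{1/2}e^{-(k+1)\theta}\,d\theta\\
&=\frac{3^{3/2}e\sqrt\pi}{200}\,\|v\|\leq\frac14\|v\|.\qedhere
\end{align*}
\end{proof}

\subsection{Construction of the flow}

\begin{proof}[Proof of Theorem~\ref{thmD}]
We may assume that $\delta$ is small. Let $f(t)=c\exp\big(-(1-t^2)^{-3}\big)$ for $|t|<1$, and $f(t)=0$ otherwise. This function is of Gevrey order $4/3<3/2$, so it belongs to $\mathcal E$. We choose $c>0$ so that $\|f\|\leq\delta/2$.

By Lemma~\ref{lem: gevrey}, the map $v\mapsto f+P(e^v-1)$ is a $\frac12$-contraction of the ball $\{\|v\|\leq\delta\}$ into itself. Let $v$ be its fixed point. Differentiating twice in $x$ shows that $v$ solves \eqref{eq: logdiff}. Applying $\partial_t^k$ to the fixed point equation and arguing by induction on the number of derivatives in $x$, we see that $v$ is smooth. Finally, $v$ vanishes for $|t|\geq1$, it satisfies $|v|,|\dot v|\leq\delta$, and $v(0,t)=f(t)$ is not identically zero.
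\end{proof}

\end{document}
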